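\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}

\title[Maximal ideals of $k^I$ and product algebras]{Maximal ideals
of $k^I,$ and a short proof of the Bergman--Nahlus theorem on product
algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 17A01. Secondary: 03C20, 03E55, 08B25, 15A04.}
\keywords{direct products of nonassociative algebras;
residue fields of $k^I;$ measurable cardinals}

\begin{abstract}
Let $k$ be an infinite field, and $f:\prod_I A_i\to B$ a surjective
homomorphism of $k$-algebras, which need not be associative.
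Bergman and Nahlus proved that under any of three sets of bounds on
$\dim_k(B)$ and $\card(I),$ the map $f$ depends on only finitely many
coordinates, up to a summand whose values annihilate $B.$

We give one short argument that covers all three cases, and allows
weaker bounds.
Each element of $\prod_I A_i$ determines an ideal of the ring $k^I$
of codimension at most $\dim_k(B),$ while every maximal ideal containing
the elements of finite support has larger codimension than that.
\end{abstract}
\maketitle

The result reproved here is \cite[Theorem~9]{BN2}.
In that paper its three cases rest on three separate constructions of
elements in kernels of linear maps on $k^I.$
The second construction uses valuations and determinants, and the third
takes several pages.
Bergman \cite[\S3]{B1} later extended the first two cases so that they
absorb the third.
He takes those two cases as input, and adds a criterion for a filter to
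be a finite intersection of ultrafilters.

The proof below needs neither the last two constructions nor that
criterion.
It is complete in \S\S\ref{S.defs}--\ref{S.main}, and assumes only
textbook facts about fields, ideals and cardinals.
Its closest relative is the method of \cite{BN1}; in \S\ref{S.compare}
we say what is borrowed and what is different.
The statements of \cite{BN2} on kernels of linear maps are no longer
needed, but we record a shortened proof of them in \S\ref{S.linear}.

\section{Definitions, and two known lemmas}\label{S.defs}

We use the notation of \cite{BN2}, with a few additions.

\begin{definition}\label{D.main}
The letter $k$ always denotes an infinite field.
An {\em algebra} is a $k$-vector space with a bilinear product; neither
associativity nor a unit is required.
For an algebra $B$ we put
\[
Z(B)\ =\ \{b\in B\mid bB=Bb=\{0\}\}.
\]

In a product $A=\prod_I A_i,$ we write $\supp(a)=\{i\mid a_i\neq 0\},$
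regard each $A_i$ as a subalgebra of $A,$ and let
$A_\fin=\sum_I A_i$ be the set of elements of finite support.
We view $A$ as a module over the commutative ring $k^I,$ by
$ua=(u_ia_i)_{i\in I}.$
The characteristic function of $J\subseteq I$ is written $e_J\in k^I.$

An infinite cardinal $\kappa$ is {\em measurable} if it carries a
nonprincipal ultrafilter that is $\kappa$-complete, that is, contains
a fiber of every map from $\kappa$ to a smaller cardinal.
\textup{(}Thus $\aleph_0$ counts as measurable.\textup{)}
\end{definition}

The first lemma is a case of \cite[Proposition~9]{BN1}.

\begin{lemma}\label{L.module}
If $f:A=\prod_I A_i\to B$ is a surjective homomorphism of algebras,
then $P=f^{-1}(Z(B))$ is a $k^I$-submodule of $A.$
\end{lemma}

\begin{proof}
Clearly $P$ is a subspace.
For $a\in P,$ $u\in k^I$ and $a'\in A$ we have $(ua)a'=a(ua'),$ so
$f(ua)f(a')=f(a)f(ua')=0.$
Likewise $f(a')f(ua)=0.$
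As $f$ is onto, $ua\in P.$
\end{proof}

The second is standard set theory (cf.\ \cite[Proposition~4.2.7]{CK}).

\begin{lemma}\label{L.meas}
Let $\lambda$ be an infinite cardinal, and $\U$ a nonprincipal
ultrafilter on a set $I$ whose cardinality is less than every measurable
cardinal $>\lambda.$
Then some map $I\to\lambda$ has no fiber in $\U.$
\end{lemma}

\begin{proof}
Take a map $x:I\to\kappa$ with no fiber in $\U,$ with the cardinal
$\kappa$ as small as possible.
Then $\kappa$ is infinite, and $\kappa\leq\card(I)$ because one-to-one
maps qualify.
The sets $S\subseteq\kappa$ with $x^{-1}(S)\in\U$ form a nonprincipal
ultrafilter $\U'.$
If $h$ maps $\kappa$ to a smaller cardinal, then $hx$ has a fiber in
$\U,$ so $h$ has a fiber in $\U'.$
Hence $\kappa$ is measurable, and so $\kappa\leq\lambda.$
\end{proof}

\section{Residue fields of $k^I$}\label{S.fields}

We now bound from below the dimensions of certain residue fields.
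Once such a dimension is known to be at least $\card(k),$ it can be
estimated further just by counting elements.

\begin{lemma}\label{L.field}
Let $M$ be a maximal ideal of $k^I$ containing $(k^I)_\fin,$ and let
$K=k^I/M.$\\[.2em]
\textup{(a)}~ If $\card(I)$ is less than every measurable cardinal
$>\card(k),$ then $\dim_k(K)\geq\card(k).$\\[.2em]
\textup{(b)}~ If $\card(I)$ is less than every uncountable measurable
cardinal, then $\dim_k(K)\geq\card(k)^{\aleph_0}.$
\end{lemma}

\begin{proof}
Each idempotent $e_J$ has image $0$ or $1$ in the field $K.$
The sets $J$ giving $1$ form an ultrafilter $\U,$ which is nonprincipal
since all $e_{\{i\}}$ lie in $M.$
If $u\in M,$ then its multiple $e_{\supp(u)}$ lies in $M,$ so the
zero-set of $u$ belongs to $\U.$
Hence
\begin{equation}\label{d.notinM}
\begin{minipage}[c]{.86\textwidth}
if the zeroes of $u\in k^I$ are covered by finitely many sets not in
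$\U,$ then $u\notin M.$
\end{minipage}
\end{equation}

(a): By Lemma~\ref{L.meas}, some $x:I\to k$ has no fiber in $\U.$
For any nonzero polynomial $p$ over $k,$ the zeroes of $p(x)\in k^I$ lie
in finitely many fibers of $x,$ so $p(x)\notin M$ by~\eqref{d.notinM}.
Thus the image $t$ of $x$ in $K$ is transcendental over $k.$
By uniqueness of partial fractions, the elements $(t-c)^{-1}$ $(c\in k)$
are linearly independent over $k.$

(b): Part (a) applies, so $\dim_k(K)\geq\card(k),$ and therefore
$\dim_k(K)=\card(K).$
By Lemma~\ref{L.meas}, some $y:I\to\omega$ has no fiber in $\U.$
Since $k$ is infinite, there is a one-to-one map $\varphi$ from the set
of finite sequences in $k$ into $k.$
For $s\in k^\omega,$ define $u^{(s)}\in k^I$ by
\begin{equation}\label{d.us}
u^{(s)}_i\ =\ \varphi(s_0,s_1,\dots,s_{y(i)}).
\end{equation}
If $s_n\neq s'_n,$ then $u^{(s)}-u^{(s')}$ can vanish at $i$ only when
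$y(i)<n,$ so by~\eqref{d.notinM} it is not in $M.$
Thus the $u^{(s)}$ have distinct images in $K,$ and
$\card(K)\geq\card(k)^{\aleph_0}.$
\end{proof}

\section{The theorem on product algebras}\label{S.main}

The alternative hypotheses of \cite[Theorem~9]{BN2} are\\[.2em]
(i)\ \ $\dim_k(B)<\card(k)$ and $\card(I)\leq\card(k);$\\[.2em]
(ii)\,\ $\dim_k(B)<2^{\aleph_0}$ and $\card(I)=\aleph_0;$\\[.2em]
(iii)\ $\dim_k(B)<\aleph_0,$ and $\card(I)$ lies below all measurable
cardinals $>\card(k).$\\[.2em]
Of these, (i) and (iii) are cases of (a) below, and (ii) is a case
of~(b).
The conclusion below is that of \cite{BN2}.

\begin{theorem}[{cf.\ \cite[Theorem~9]{BN2}, \cite[\S3]{B1}}]\label{T.main}
Let $f:A=\prod_I A_i\to B$ be a surjective homomorphism of algebras over
the infinite field $k.$
Assume one of the following.\\[.2em]
\textup{(a)}~ $\dim_k(B)<\card(k),$ and $\card(I)$ is less than every
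measurable cardinal $>\card(k).$\\[.2em]
\textup{(b)}~ $\dim_k(B)<\card(k)^{\aleph_0},$ and $\card(I)$ is less
than every uncountable measurable cardinal.\vspace{.2em}

Then $B=f(A_\fin)+Z(B).$
Moreover, $f=f_1+f_0$ for algebra homomorphisms $f_1:A\to B$ and
$f_0:A\to Z(B),$ where $f_1$ factors through the projection
$A\to\prod_F A_i$ for some finite $F\subseteq I.$
\end{theorem}

\begin{proof}
Let $P=f^{-1}(Z(B)),$ and fix $a\in A.$
By Lemma~\ref{L.module},
\[
N\ =\ \{u\in k^I\mid ua\in P\}
\]
is an ideal of $k^I.$
It is the kernel of a linear map $k^I\to B/Z(B),$ so every ideal
containing it has codimension at most $\dim_k(B).$
By Lemma~\ref{L.field}, then, no maximal ideal contains both $N$ and
$(k^I)_\fin.$
So $1=u+v$ with $u\in N$ and $v\in(k^I)_\fin,$ and
$a=ua+va\in P+A_\fin.$
Thus
\begin{equation}\label{d.sum}
A\ =\ P+A_\fin,
\end{equation}
and applying $f$ gives the first assertion.

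Now let $F=\{i\in I\mid A_i\not\subseteq P\},$ and choose $a\in A$ with
$a_i\notin P$ for all $i\in F.$
By~\eqref{d.sum}, $a-a'\in P$ for some $a'\in A_\fin.$
For $i\notin\supp(a')$ we get $a_i=e_{\{i\}}(a-a')\in P.$
Hence $F\subseteq\supp(a'),$ and $F$ is finite.

Multiplication by $e_{I-F}$ carries $P$ into $P$ by
Lemma~\ref{L.module}, and $A_\fin$ into $P$ by the definition of $F.$
So by~\eqref{d.sum}, $e_{I-F}A\subseteq P.$
The algebra homomorphisms $f_1(a)=f(e_Fa)$ and $f_0(a)=f(e_{I-F}a)$
therefore have the required properties.
\end{proof}

\section{A complement on linear maps}\label{S.linear}

We were able to work with ideals of $k^I,$ where \cite{BN2} works with
arbitrary subspaces.
The result about subspaces has an interest of its own, and its proof can
also be shortened.
The first paragraph of the proof below follows \cite[Lemma~5]{BN2}, and
the use of two preimages of each basis vector in the last paragraph
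comes from the proof of \cite[Lemma~7]{BN2}.

\begin{proposition}[{cf.\ \cite[Lemmas~5 and~6, Corollary~8]{BN2}}]\label{P.linear}
Let $g:k^I\to V$ be a linear map, and assume one of
\textup{(i)--(iii)}, with $V$ in place of $B.$
Then some element of $\ker(g)$ has cofinite support.
\end{proposition}

\begin{proof}
Suppose $\dim_k(V)<\card(k),$ and let $x\in k^I.$
For $c\in k,$ let $r_c\in k^I$ have entry $(x_i-c)^{-1}$ where
$x_i\neq c,$ and $0$ elsewhere.
Some nontrivial linear combination $u$ of the $r_c$ lies in $\ker(g).$
The entry $u_i$ depends only on $x_i,$ and apart from finitely many
values of $x_i$ it is given by a fixed nonzero rational function.
So
\begin{equation}\label{d.fibers}
\begin{minipage}[c]{.86\textwidth}
the zero-set of some $u\in\ker(g)$ is a finite union of fibers of $x.$
\end{minipage}
\end{equation}

Taking $x$ one-to-one settles case (i), and also case (ii) when
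$\dim_k(V)<\card(k).$
In the rest of case (ii) we have $\card(V)=\dim_k(V)<2^{\aleph_0}.$
Form the elements~\eqref{d.us} with $y$ one-to-one.
Then $g(u^{(s)})=g(u^{(s')})$ for some $s\neq s',$ and
$u^{(s)}-u^{(s')}$ has cofinite support.

In case (iii), call $J\subseteq I$ {\em bad} if no cofinite subset of
$J$ is the support of an element of $\ker(g).$
Finite sets are not bad, nor are finite disjoint unions of sets that are
not bad.
So by~\eqref{d.fibers}, applied to $k^J=e_Jk^I,$ every map from a bad set
$J$ to $k$ has a bad fiber.
Suppose a bad set $J$ had no two disjoint bad subsets.
Then exactly one of each pair of complementary subsets of $J$ would be
bad; and for bad $X,Y\subseteq J,$ the set $X\cap Y$ would be bad, since
$X-Y$ would not.
The bad subsets would thus form a nonprincipal ultrafilter on $J$
containing a fiber of every map $J\to k,$ contrary to
Lemma~\ref{L.meas}.
So each bad set contains two, and hence any finite number of, disjoint
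bad sets.

If $I$ is bad, choose a bad $J$ minimizing $d=\dim_k(g(k^J)),$ a basis
$b_1,\dots,b_d$ of $g(k^J),$ and disjoint bad subsets
$J_1,\dots,J_{2d}$ of $J.$
By minimality, each $b_m$ has preimages $v_m\in k^{J_m}$ and
$w_m\in k^{J_{d+m}}.$
Let $L$ be the part of $J$ outside the supports of these $2d$ elements,
and write $g(e_L)=\sum(c_m+c'_m)b_m$ with all $c_m,c'_m\in k$ nonzero.
Then $e_L-\sum(c_mv_m+c'_mw_m)$ lies in $\ker(g)$ and has support $J,$ a
contradiction.
So $I$ is not bad.
\end{proof}

\section{How do the method and the bounds compare with earlier ones?}\label{S.compare}

The idea of playing Lemma~\ref{L.module} against the dimension of an
ultrapower of $k$ is due to Bergman and Nahlus \cite{BN1}.
There the map $A\to B/Z(B)$ is first factored through finitely many
ultraproducts of the $A_i,$ using a chain condition on $B.$
The outcome, \cite[Theorem~19]{BN1}, concerns countable-dimensional $B$
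with that chain condition, so it includes case~(iii) but not (i)
or~(ii).
In \cite[\S3]{B1} such a factorization is obtained without the chain
condition, but from cases (i) and (ii) themselves.
The point of the present proof is that no such factorization is needed.
For a single element $a,$ the ring $k^I/N$ embeds in $B/Z(B)$ as a
vector space, and it is enough to look at one residue field of that ring.

The remaining ingredients are known.
The field $K$ of Lemma~\ref{L.field} is the ultrapower $k^I/\U,$ which
is shown in \cite{BN1} to be uncountable-dimensional when $\U$ is not
$\card(k)^+$-complete.
The use of the elements $(t-c)^{-1}$ is familiar from Amitsur \cite{Am},
and appears in \cite[Lemma~5]{BN2}.
Coding initial segments, as in~\eqref{d.us}, is a classical way to get
many eventually different functions, and lower bounds for cardinalities
of ultrapowers go back to \cite{FMS}.
Here that count replaces J.\,Bell's construction \cite[Lemma~6]{BN2},
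though it does not produce the explicit subspace that he finds.
The choice of one element $a$ to show that $F$ is finite is taken from
the proof of \cite[Theorem~9]{BN2}.

As for the statement of Theorem~\ref{T.main}, case~(a), and case~(b)
with $2^{\aleph_0}$ in place of $\card(k)^{\aleph_0},$ are in
\cite[\S3]{B1}.
The last section of \cite{B1} extends the Erd\H{o}s--Kaplansky Theorem
to reduced products, and \cite[\S1]{B2} reports that Maalouf has
strengthened some results of \cite{BN1,BN2,B1}.
We know that section only from the abstract of \cite{B1}, and Maalouf's
work only from that report.
So the comparisons above do not extend to them, and we claim no priority
for the bound $\card(k)^{\aleph_0}.$

Finally, the examples of \cite[\S7]{BN2} show that two of the bounds
cannot be relaxed.
The identity map of the algebra $k^\omega,$ whose dimension is at most
$\card(k)^{\aleph_0},$ violates the conclusion of Theorem~\ref{T.main};
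so the bound on $\dim_k(B)$ in~(b) is sharp.
And if $\card(I)$ is at least some measurable cardinal $>\card(k),$ then
some nonprincipal ultrafilter on $I$ contains a fiber of each
$u\in k^I.$
Sending $u$ to its value on that fiber gives a homomorphism of $k^I$
onto $k$ that kills $(k^I)_\fin;$ so the bound on $\card(I)$ in~(a) is
sharp.

\end{document}
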